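\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Del}{\Delta}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\limd}{\stackrel{d}{\rightarrow}}
\newcommand{\Tb}{T_{\mathrm{box}}}
\newcommand{\Ta}{T_{\mathrm{axes}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
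\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Identifiability and estimation of causal CARMA random fields\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the variogram-based weighted least squares (WLS) estimator of a L\'evy-driven causal CARMA$(p,q)$ random field on $\bbr^d$, $d\geq2$, is strongly consistent and asymptotically normal for all orders, without assuming identifiability. For eigenvalues in the Nyquist strip and an explicit finite set of lags, the only condition on the model is that its $d+1$ defining polynomials have no common root, and this condition is necessary. For almost every parameter, $2dp$ lags on the principal axes suffice and the Nyquist restriction can be dropped. The number of lags can then even be reduced to one more than the number of parameters. Finally, we show that in the plane the axes identify every nondegenerate parameter in the Nyquist strip if and only if $p\geq 2q+1$.
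\end{abstract}

\section{Introduction}

Continuous-time autoregressive moving average (CARMA) processes have been carried over to the index set $\bbr^d$ in more than one way. Brockwell and Matsuda \cite{BM} work with isotropic kernels, whereas Pham \cite{Pham} starts from the state-space equations and arrives at the \emph{causal CARMA$(p,q)$ random field}
\begin{equation}\label{model}
Y(t)=\int_{-\infty}^{t_1}\cdots\int_{-\infty}^{t_d} b^\top\ee^{A_1(t_1-s_1)}\cdots\ee^{A_d(t_d-s_d)}\bc\,\La(\dd s),\quad t\in\bbr^d.
\end{equation}
Here $\La$ is a homogeneous L\'evy basis, $\bc=(0,\dots,0,1)^\top\in\bbr^p$, the $A_i$ are the companion matrices of monic polynomials $a_i$ of degree $p$, and $b$ is the coefficient vector of a polynomial of degree at most $q<p$. The purpose of this article is to determine when these polynomials can be estimated from the second-order structure of lattice data.

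Kl\"uppelberg and Pham \cite{KP} proposed to fit the variogram of $Y$ to its empirical version at finitely many lags by weighted least squares (WLS). Their Theorem~4.1 gives strong consistency and asymptotic normality under the hypothesis that the lags identify the parameter. Its covariance formula also requires a Jacobian of full rank, which is not verified there. They establish identifiability from lags on the principal axes for CAR$(p)$ fields and, on $\bbr^2$, for the orders $(2,1)$ and $(3,1)$. These results assume that the eigenvalues are simple and lie in the Nyquist strip $|\mathrm{Im}\,\la|<\pi/\Del$, where $\Del$ is the lattice spacing, and that certain variogram coefficients do not vanish. For general orders they bound the number of parameters with the same variogram ordinates, and they report that their elimination method already fails for the order $(3,2)$. The other work on these fields that we know of, such as \cite{CSS}, does not treat identifiability.

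We remove the identifiability hypothesis and prove the rank condition, for all $p>q$ and all $d\geq2$. If the lags fill a box of explicit size, the WLS estimator is strongly consistent and asymptotically normal at every parameter in the Nyquist strip with
\begin{equation}\label{coprime}
\gcd(b,a_1,\dots,a_d)=1.
\end{equation}
Multiple eigenvalues, vanishing coefficients and common roots of $b$ with some of the $a_i$ are all allowed, and the roots of $b$ may lie anywhere in $\bbc$. When \eqref{coprime} fails, the parameter is not even determined by the kernel of \eqref{model}.

We then ask how few lags are needed. Outside a Lebesgue null set of parameters, $2p$ lags on each axis are enough for all orders. They identify the parameter even without the Nyquist restriction, so that aliasing is generically absent. With $n=dp+q+1$ denoting the number of parameters, a suitable set of $n+1$ lags has the same property on any given compact parameter space, whereas fewer than $n$ lags never do. In the plane we also find the exact range of orders for which the axes work at every nondegenerate parameter in the strip. It is $p\geq2q+1$, which explains the different behavior of the orders $(2,1)$ and $(3,1)$ in \cite{KP}.

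Our starting point is that for $d=2$ the numerator of the transfer function is the classical B\'ezoutian of $a_1$ and $b$. Several other ideas have earlier sources. That a polynomial in several variables is typically determined by its Fourier modulus, up to trivial ambiguities, goes back to Hayes \cite{Hayes}. His irreducibility hypothesis need not hold here and is not used. The link between quadratic measurements and nonsingular bilinear maps is studied by Wang and Xu \cite{WX}. Aliasing as an identification problem is due to Phillips \cite{Phillips}, and Hansen and Sargent \cite{HS} observed that positivity restricts the possible aliases. Our reduction of the number of lags adapts the dimension counting of Sontag \cite{Sontag} to lags confined to a lattice.

The article proceeds as follows. Section~\ref{prelim} contains formulae for the transfer function and the autocovariance, and Section~\ref{emp} treats the empirical variogram. The main theorem is given in Section~\ref{est}. The identifiability results behind it are proved in Section~\ref{box} for a box of lags, in Section~\ref{axes} for the axes, and in Section~\ref{alias} without the Nyquist restriction.

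As for notation, $\be_1,\dots,\be_d$ is the standard basis of $\bbr^d$ and $\bi$ is the imaginary unit. A polynomial of degree less than $p$ is identified with its coefficient vector. We put $f^*(z)=f(-z)$, with no complex conjugation. A polynomial is \emph{stable} if its roots lie in the open left half-plane. A rational function is \emph{stable} if it vanishes at infinity and its poles lie in that half-plane. If a rational function $f$ vanishes at infinity and has no imaginary poles, then $f_+$ is the stable part of its partial fraction expansion. Numbered results of \cite{KP} refer to the arXiv version.

\section{Preliminaries}\label{prelim}

Throughout we fix $d\geq2$, $0\leq q<p$ and $\Del>0$. The L\'evy basis $\La$ has mean zero and variance one; its distribution is otherwise unknown.

\begin{Definition}
The parameter set $\cals\subset\bbr^n$, $n=dp+q+1$, consists of all $\theta=(b,a_1,\dots,a_d)$, where $b\neq0$ is a real polynomial of degree at most $q$ and the $a_i$ are real, monic and stable of degree $p$. The subset on which all roots $\la$ of all $a_i$ satisfy $|\mathrm{Im}\,\la|<\pi/\Del$ is denoted by $\cals_\Del$. We write $\theta^-=(-b,a_1,\dots,a_d)$, and we call $\theta$ \emph{coprime} if \eqref{coprime} holds.
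\end{Definition}

The coordinates on $\cals$ are the coefficients of the polynomials, since roots are not smooth coordinates where they collide. The companion matrices are arranged so that
\begin{equation}\label{companion}
(xI-A_i)\bm(x)=a_i(x)\bc,\qquad \bm(x)=(1,x,\dots,x^{p-1})^\top.
\end{equation}
The kernel of \eqref{model} and its Laplace transform are
\[
g(s)=b^\top\ee^{A_1s_1}\cdots\ee^{A_ds_d}\bc\,\mathbf 1_{\{s\in\bbr_+^d\}},\qquad
G(z)=b^\top(z_1I-A_1)^{-1}\cdots(z_dI-A_d)^{-1}\bc .
\]

\begin{Proposition}\label{transfer}
\begin{enumerate}
\item Let $r=b/a_1$ and $\rho_j=a_1/a_j$. Then
\begin{equation}\label{bezout}
G_{j}(z,w):=b^\top(zI-A_1)^{-1}(wI-A_j)^{-1}\bc=\rho_j(w)\,\frac{r(w)-r(z)}{z-w},\quad j=2,\dots,d.
\end{equation}
\item The kernel $g$ is unchanged if a common monic factor of $b,a_1,\dots,a_d$ is cancelled and $p$ is lowered accordingly.
\end{enumerate}
\end{Proposition}
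\begin{proof}
By \eqref{companion} we have $(zI-A_i)^{-1}\bc=\bm(z)/a_i(z)$ and $(zI-A_i)\bm(x)=(z-x)\bm(x)+a_i(x)\bc$. Hence every polynomial $u$ of degree less than $p$ satisfies
\begin{equation}\label{resolvent}
u^\top(zI-A_i)^{-1}\bc=\frac{u(z)}{a_i(z)},\qquad
u^\top(zI-A_i)^{-1}\bm(x)=\frac{u(x)-a_i(x)u(z)/a_i(z)}{z-x}.
\end{equation}
This gives \eqref{bezout}. The second formula in \eqref{resolvent} describes the polynomial in $x$ with coefficient vector $u^\top(zI-A_i)^{-1}$. Multiplying both $u$ and $a_i$ by a polynomial $h$ multiplies this polynomial by $h(x)$ and does not affect the first formula. Applying this for $i=1,\dots,d$ in turn shows that $G$ does not depend on a common factor.
\end{proof}

Let $\ga=\ga_\theta$ be the autocovariance function of $Y$, and let $\psi=\psi_\theta=2(\ga(0)-\ga)$ be its variogram. A dot denotes the derivative with respect to $\theta$ in a direction $\dot\theta=(\dot b,\dot a_1,\dots,\dot a_d)$; note that $\deg\dot a_i<p$. We also use the operators $\call_i(M)=\int_0^\infty\ee^{A_is}M\ee^{A_i^\top s}\,\dd s$.

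\begin{Proposition}\label{covariance}
\begin{enumerate}
\item For each $t$, $\psi_\theta(t)$ is real analytic in $\theta$. The function $\psi$ determines the rational function $F(z)=G(z)G(-z)$ and conversely. Moreover, $\dot\psi\equiv0$ implies $\dot F\equiv0$.
\item On each closed orthant, regarded as functions of $\tau=(|t_1|,\dots,|t_d|)$, $\psi$ and $\dot\psi$ satisfy $\partial_ia_i(\partial_i)\psi=0$ and $\partial_ia_i(\partial_i)^2\dot\psi=0$ for $i=1,\dots,d$.
\item For $\tau\geq0$ we have
\begin{equation}\label{axiscov}
\ga(\tau\be_i)=b^\top\call_1\cdots\call_{i-1}\big(\ee^{A_i\tau}\call_i\cdots\call_d(\bc\bc^\top)\big)\,b.
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
With $t^+$ and $t^-$ the componentwise positive and negative parts of $t$,
\begin{equation}\label{orthant}
\ga(t)=\int_{\bbr_+^d}g(s+t^+)g(s+t^-)\,\dd s.
\end{equation}
On $\bbr_+^d$ the kernel and its derivatives decay exponentially, locally uniformly for $\theta$ in a complex neighborhood of $\cals$. Thus $\ga_\theta(t)$ is analytic in $\theta$, and $\ga$ and $\dot\ga$ decay exponentially in $t$. In particular $\psi$ determines $\ga$, and $\dot\psi$ determines $\dot\ga$. The Fourier transform of $\ga$ is $F(\bi\omega)$, which proves (1).

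On an orthant, $\tau_i$ enters only one factor in \eqref{orthant}, and it does so through $\ee^{A_i\tau_i}$. The Cayley--Hamilton theorem gives $a_i(\partial_i)\ga=0$, and differentiation gives $a_i(\partial_i)\dot\ga=-\dot a_i(\partial_i)\ga$. This proves (2). For (3), integrate over $s_d,\dots,s_1$ in this order.
\end{proof}

By \eqref{axiscov} there are polynomials $P_i[u,v]$ of degree less than $p$, symmetric and bilinear in $u,v\in\bbc^{q+1}$, such that
\begin{equation}\label{Pi}
\int_0^\infty\ga(\tau\be_i)\ee^{-z\tau}\,\dd\tau=\frac{P_i[b,b](z)}{a_i(z)}.
\end{equation}
They are obtained by replacing $\ee^{A_i\tau}$ in \eqref{axiscov} with the adjugate of $zI-A_i$ and polarizing. The operator $\call_i$ is the inverse of $X\mapsto-A_iX-XA_i^\top$. Therefore $P_i$ depends rationally on $(a_1,\dots,a_d)$, and it extends to all complex monic polynomials for which no $a_j$ has two roots, equal or not, with sum zero.

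\begin{Definition}\label{nondeg}
A parameter $\theta$ is \emph{nondegenerate} if $P_i[b,b]$ and $a_i$ have no common root for each $i$.
\end{Definition}

If $a_i$ has simple roots $\la_{i1},\dots,\la_{ip}$, then
\begin{equation}\label{Dij}
\ga(\tau\be_i)=\sum_{j=1}^pD_{ij}\ee^{\la_{ij}|\tau|},\qquad D_{ij}=\frac{P_i[b,b](\la_{ij})}{a_i'(\la_{ij})}.
\end{equation}
In this case nondegeneracy means that all $D_{ij}\neq0$, which is the condition on the variogram coefficients imposed in \cite{KP}. We close this section with a standard fact about sampling.

\begin{Lemma}\label{sampling}
Let $h$ be a polynomial of degree $m$ such that $\la\mapsto\ee^{\la\Del}$ is injective on its set of roots. If $h(\partial)y=0$ on $\bbr_+$ and $y(j\Del)=0$ for $j=0,\dots,m-1$, then $y\equiv0$.
\end{Lemma}
\begin{proof}
The function $y$ is a combination of the $m$ functions $\tau^l\ee^{\la\tau}$, with $l$ less than the multiplicity of the root $\la$. The sampled sequences $j^l(\ee^{\la\Del})^j$ form a basis of the solutions of a linear recurrence of order $m$. Such a solution is determined by its first $m$ terms.
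\end{proof}

\section{Asymptotics of the empirical variogram}\label{emp}

We observe $Y$ on $L_N=\{\Del,\dots,N\Del\}^d$. For a lag $t\in\Del\bbz^d$ put $B_{N,t}=L_N\cap(L_N-t)$ and
\[
\hat\psi_N(t)=\frac1{|B_{N,t}|}\sum_{s\in B_{N,t}}U_t(s),\qquad U_t(s)=(Y(s+t)-Y(s))^2.
\]
The following result is essentially Theorem~3.1 of \cite{KP}. We give the argument because we allow multiple eigenvalues and use only two moments for consistency.

\begin{Theorem}\label{vario}
Let $T\subset\Del\bbz^d$ be finite. Then $\hat\psi_N(t)\to\psi(t)$ a.s.\ for $t\in T$. If $\La$ has a finite fourth moment, then
\[
N^{d/2}\big(\hat\psi_N(t)-\psi(t)\big)_{t\in T}\limd\caln(0,\Omega),\qquad
\Omega_{t,t'}=\sum_{l\in\Del\bbz^d}\cov[U_t(0),U_{t'}(l)].
\]
\end{Theorem}
\begin{proof}
The field $(U_t(s))_{s\in\Del\bbz^d}$ is a shift-equivariant function of the i.i.d.\ restrictions of $\La$ to the lattice cells. Hence it is ergodic, and its averages over growing cubes with a fixed corner converge a.s.\ to $\psi(t)$ (see Chapter~6 of \cite{Krengel}). Since $U_t\geq0$ and $B_{N,t}$ lies between two such cubes of side $N+O(1)$, the first claim follows.

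For the second claim put $V_t(s)=Y(s)Y(s+t)-\ga(t)$. Theorem~3.8 of Berger \cite{Berger} states that finitely many of the sums $N^{-d/2}\sum_{s\in L_N}V_t(s)$ are jointly asymptotically centered normal, with covariances $\sum_l\cov[V_t(0),V_{t'}(l)]$, provided that $g\in L^2\cap L^4$, $\sum_l\ga(l)^2<\infty$ and
\[
\sum_l\int_{\bbr^d}|g(s)g(s+t)g(s+l)g(s+l+t')|\,\dd s<\infty.
\]
These conditions hold because $g$ is bounded and decays exponentially. For the same reason the series of covariances converge absolutely. Now
\[
U_t(s)-\psi(t)=V_0(s)+V_0(s+t)-2V_t(s).
\]
The sum of this expression over $B_{N,t}$ differs from $2\sum_{s\in L_N}(V_0(s)-V_t(s))$ by sums over $O(N^{d-1})$ sites, whose variances are $O(N^{d-1})$. This gives asymptotic normality. The limiting covariance is $\Omega$, because a sum over all $l\in\Del\bbz^d$ is invariant under shifts.
\end{proof}

\section{Estimation of the CARMA parameters}\label{est}

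For a finite set $T\subset\Del\bbz^d$ write $\Psi(\theta)=(\psi_\theta(t))_{t\in T}$ and $\hat\Psi_N=(\hat\psi_N(t))_{t\in T}$. Given a compact set $\Theta\subset\cals$ and a symmetric positive definite matrix $W$, the WLS estimator $\hat\theta_N$ is any measurable minimizer of
\[
\|\hat\Psi_N-\Psi(\theta)\|_W^2=(\hat\Psi_N-\Psi(\theta))^\top W(\hat\Psi_N-\Psi(\theta)),\quad\theta\in\Theta.
\]
Diagonal matrices $W$ give the estimator of \cite{KP}. Two sets of lags will play a role:
\[
\Tb=\{\Del k\colon k\in\bbz^d,\ 0<\max_i|k_i|\leq2p\},\qquad
\Ta=\{j\Del\be_i\colon1\leq i\leq d,\ 1\leq j\leq2p\}.
\]
As $\psi$ is even, one lag from each pair $\pm t$ in $\Tb$ may be omitted.

\begin{Definition}
We say that $T$ \emph{identifies $\theta_0$ within} a set $\Theta\subseteq\cals$ if
\begin{itemize}
\item[(I1)] $\theta\in\Theta$ and $\Psi(\theta)=\Psi(\theta_0)$ imply $\theta\in\{\theta_0,\theta_0^-\}$, and
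\item[(I2)] the Jacobian matrix of $\Psi$ at $\theta_0$ has rank $n$.
\end{itemize}
\end{Definition}

Both properties persist if $T$ is enlarged or $\Theta$ is reduced. The sign of $b$ has to be fixed by convention, and we do so by requiring $\theta_0^-\notin\Theta$. Our main result reads as follows.

\begin{Theorem}\label{main}
Let $d\geq2$ and $0\leq q<p$. Let the true parameter $\theta_0$ be an interior point of a compact set $\Theta\subset\cals$ with $\theta_0^-\notin\Theta$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $T\supseteq\Tb$, $\Theta\subset\cals_\Del$, and $\theta_0$ is coprime.
\item[(b)] $T\supseteq\Ta$, $\Theta\subset\cals_\Del$, $d=2$, $p\geq2q+1$, and $\theta_0$ is nondegenerate.
\item[(c)] $T\supseteq\Ta$, and $\theta_0$ lies outside a Lebesgue null set depending only on $d,p,q,\Del$.
\item[(d)] $T$ contains the set $T_\Theta$ of at most $n+1$ lags from Theorem~\ref{fewlags}, and $\theta_0$ lies outside a Lebesgue null set depending only on $d,p,q,\Del,\Theta$.
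\end{itemize}
Then the Jacobian matrix $J$ of $\Psi$ at $\theta_0$ has rank $n$, and $\hat\theta_N\to\theta_0$ a.s. If $\La$ has a finite fourth moment, then also
\[
N^{d/2}(\hat\theta_N-\theta_0)\limd\caln\big(0,\,(J^\top WJ)^{-1}J^\top W\Omega WJ(J^\top WJ)^{-1}\big).
\]
\end{Theorem}
\begin{proof}
In the four cases, $T$ identifies $\theta_0$ within $\Theta$ by Theorems~\ref{thmbox}, \ref{threshold}, \ref{generic} and \ref{fewlags}, respectively. The rest is the usual least squares argument (cf.\ Lahiri, Lee and Cressie \cite{LLC}). By the minimizing property and Theorem~\ref{vario},
\[
\|\Psi(\hat\theta_N)-\Psi(\theta_0)\|_W\leq2\|\hat\Psi_N-\Psi(\theta_0)\|_W\to0\quad\text{a.s.}
\]
Compactness and (I1) give $\hat\theta_N\to\theta_0$. Hence $\hat\theta_N$ is eventually an interior point, and then $J_N^\top W(\hat\Psi_N-\Psi(\hat\theta_N))=0$, where $J_N$ is the Jacobian at $\hat\theta_N$. Moreover $\Psi(\hat\theta_N)-\Psi(\theta_0)=\bar J_N(\hat\theta_N-\theta_0)$, where $\bar J_N$ is the average of the Jacobian over the segment from $\theta_0$ to $\hat\theta_N$. Both $J_N$ and $\bar J_N$ converge to $J$. By (I2) we eventually have
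\[
\hat\theta_N-\theta_0=(J_N^\top W\bar J_N)^{-1}J_N^\top W(\hat\Psi_N-\Psi(\theta_0)),
\]
and Theorem~\ref{vario} applies.
\end{proof}

\begin{Remark}\label{sharp}
The conditions of Theorem~\ref{main} are sharp in the following sense.
\begin{enumerate}
\item If $\theta_0$ is not coprime, we can perturb the common factor. By Proposition~\ref{transfer}(2), every neighborhood of $\theta_0$ then contains another parameter that generates the very same random field. No estimator can be consistent at both.
\item The open strip in (a) cannot be replaced by the closed one. Take $(p,q)=(2,1)$ and $a_i(z)=(z+1)^2+\pi^2/\Del^2$ for all $i$. Then $\ee^{A_i\Del}=-\ee^{-\Del}I$, so \eqref{orthant} gives $\ga(\Del k)=(-\ee^{-\Del})^{|k_1|+\dots+|k_d|}\ga(0)$. All $b$ on the ellipse $\ga(0)=1$ give coprime parameters with the same variogram on $\Del\bbz^d$.
\item Part (b) fails for every order with $p\leq2q$; see Theorem~\ref{threshold}.
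\item If $|T|<n$, then (I1) fails at almost every interior point of $\Theta$; see Theorem~\ref{fewlags}.
\end{enumerate}
\end{Remark}

\begin{Remark}
If the eigenvalues are simple, they are locally analytic functions of $\theta$, and the delta method transfers Theorem~\ref{main} to the eigenvalue parametrization of \cite{KP}.
\end{Remark}

\section{Identifiability from a box of lags}\label{box}

We first describe exactly what the variogram on $\bbr^d$ knows about the model. For $d=1$ the polynomials $b$ and $b^*$ give the same variogram, so the next result is specific to $d\geq2$.

\begin{Theorem}\label{continuous}
Two causal CARMA random fields on $\bbr^d$, $d\geq2$, of possibly different orders, have the same variogram if and only if
\begin{equation}\label{ratios}
\tilde b/\tilde a_1=\pm\, b/a_1\quad\text{and}\quad\tilde a_1/\tilde a_j=a_1/a_j,\quad j=2,\dots,d.
\end{equation}
Furthermore, $\dot\psi\equiv0$ implies $\dot b/b=\dot a_1/a_1=\dots=\dot a_d/a_d$.
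\end{Theorem}
\begin{proof}
If \eqref{ratios} holds, the two parameters agree up to the sign of $b$ once common factors are cancelled. Proposition~\ref{transfer}(2) then shows that the variograms agree.

For the converse, fix $j\geq2$ and write $\rho=\rho_j$. Since $z(zI-A_i)^{-1}\to I$ as $z\to\infty$, multiplying $F$ by $\prod_{i\neq1,j}(-z_i^2)$ and letting these $z_i$ tend to infinity gives $G_j(z,w)G_j(-z,-w)$. By \eqref{bezout}, the variogram therefore determines
\[
H(z,w):=-(z-w)^2G_j(z,w)G_j(-z,-w)=\rho(w)\rho^*(w)\big(r(z)-r(w)\big)\big(r^*(z)-r^*(w)\big).
\]
We have $r(\infty)=0$ and $\rho(\infty)=1$, so $H(\cdot,\infty)=rr^*$ and $H(\infty,\cdot)=\rho\rho^*rr^*$. As $r\neq0$, the variogram determines $rr^*$ and $\rho\rho^*$. Hence it also determines
\[
K(z,w):=r(z)r^*(z)+r(w)r^*(w)-\frac{H(z,w)}{\rho(w)\rho^*(w)}=r(z)r^*(w)+r^*(z)r(w).
\]
The stable part of $K$ with respect to $z$ is $r(z)r^*(w)$. Setting $w=-z$ in it gives $r^2$, and thus $r$ up to sign. All zeros and poles of $\rho$ lie in the open left half-plane and $\rho(\infty)=1$, so $\rho\rho^*$ determines $\rho$. This proves \eqref{ratios}.

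Now let $\dot\psi\equiv0$. The limits at infinity taken above commute with differentiation in $\theta$, because the expressions are jointly analytic in $\theta$ and the reciprocal variables. Hence the derivatives of $H$, $rr^*$, $\rho\rho^*$ and $K$ vanish. As $\dot r$ is stable, the stable part of $\dot K$ with respect to $z$ is $\dot r(z)r^*(w)+r(z)\dot r^*(w)$. Setting $w=-z$ gives $\dot r=0$, that is, $\dot b/b=\dot a_1/a_1$. Finally, $f=\dot\rho/\rho=\dot a_1/a_1-\dot a_j/a_j$ is stable and satisfies $f+f^*=0$. Therefore $f=0$.
\end{proof}

\begin{Theorem}\label{thmbox}
The set $\Tb$ identifies every coprime $\theta\in\cals_\Del$ within $\cals_\Del$.
\end{Theorem}
\begin{proof}
Suppose that $\tilde\theta\in\cals_\Del$ has the same variogram as $\theta$ on $\Tb$, and fix a closed orthant. By Proposition~\ref{covariance}(2), the difference of the two variograms is annihilated by $\partial_ia_i(\partial_i)\tilde a_i(\partial_i)$ for each $i$. It vanishes on $\{0,\Del,\dots,2p\Del\}^d$. The polynomial $za_i(z)\tilde a_i(z)$ has degree $2p+1$, and its roots lie in the Nyquist strip. Applying Lemma~\ref{sampling} to one coordinate after another, we find that the difference vanishes on the orthant. Thus the variograms agree on $\bbr^d$.

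By Theorem~\ref{continuous}, $R:=\pm\tilde b/b=\tilde a_1/a_1=\dots=\tilde a_d/a_d$. The reduced denominator of $R$ divides $b,a_1,\dots,a_d$, so $R$ is a polynomial. Since $R(\infty)=1$, we get $R=1$, which is (I1).

If $\dot\psi=0$ on $\Tb$, the same argument with $za_i(z)^2$ gives $\dot\psi\equiv0$. Then $\dot b/b=\dot a_1/a_1=\dots=\dot a_d/a_d$ is a polynomial vanishing at infinity. Hence $\dot\theta=0$, which is (I2).
\end{proof}

\section{Identifiability from the principal axes}\label{axes}

On the axes, the $a_i$ are read off from the poles in \eqref{Pi}, and $b$ has to be recovered from the quadratic forms $P_i[b,b]$. We call $(a_1,\dots,a_d)$ \emph{separating} if, for $u,v\in\bbc^{q+1}$,
\[
P_1[u,v]=\dots=P_d[u,v]=0\quad\text{implies}\quad u=0\text{ or }v=0.
\]
Since $P_i[b,b]-P_i[\tilde b,\tilde b]=P_i[b-\tilde b,b+\tilde b]$, the forms then determine $b\in\bbc^{q+1}$ up to sign.

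\begin{Lemma}\label{axislemma}
Let $\theta$ be nondegenerate and $(a_1,\dots,a_d)$ separating. If $\la\mapsto\ee^{\la\Del}$ is injective on the roots of each $a_i$, then $\Ta$ satisfies (I2) at $\theta$. If $\theta\in\cals_\Del$, then $\Ta$ identifies $\theta$ within $\cals_\Del$.
\end{Lemma}
\begin{proof}
Let $\dot\psi=0$ on $\Ta$. Lemma~\ref{sampling} with $za_i(z)^2$ shows that $\dot\psi$, and hence $\dot\ga$, vanishes on the axes. So the derivative of $P_i[b,b]/a_i$ is zero, which implies that $a_i$ divides $P_i[b,b]\dot a_i$. Nondegeneracy forces $\dot a_i=0$ for all $i$. Then $P_i[b,\dot b]=0$ for all $i$, and thus $\dot b=0$.

If $\theta,\tilde\theta\in\cals_\Del$ have the same variogram on $\Ta$, then Lemma~\ref{sampling} shows that the functions \eqref{Pi} agree. For $\theta$ these fractions are reduced, so $\tilde a_i=a_i$ for all $i$. The separating property now gives $\tilde b=\pm b$.
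\end{proof}

In the plane, the kernel of $P_2$ has a simple description.

\begin{Lemma}\label{planar}
Let $d=2$ and let $a_1,a_2$ be real and stable. For $u,v\in\bbc^{q+1}$ put $r_u=u/a_1$, $r_v=v/a_1$ and
\[
\sigma=r_ur_v^*+r_vr_u^*,\qquad E=r_u'r_v^*+r_v'r_u^*.
\]
Then $P_2[u,v]=0$ if and only if $E$ is stable. In this case $E=(\sigma_+)'$, and if in addition $\sigma_+=0$, then $u=0$ or $v=0$.
\end{Lemma}
\begin{proof}
The Fourier transform of $\tau\mapsto\ga(\tau\be_2)$ is $(2\pi)^{-1}\int_\bbr|G(\bi\omega_1,\bi\omega_2)|^2\,\dd\omega_1$. By \eqref{bezout} it depends on $a_2$ only through the positive factor $|\rho_2(\bi\omega_2)|^2$, which does not involve $b$. By polarization, the condition $P_2[u,v]=0$ does not depend on $a_2$, and we may take $a_2=a_1$.

Let $\phi_u(s)=u^\top\ee^{A_1s}\bc\,\mathbf 1_{\{s\geq0\}}$, whose Laplace transform is $r_u$. Then $g(s)=\phi_b(s_1+s_2)$ on $\bbr_+^2$, so
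\begin{equation}\label{equalcase}
\ga(\tau\be_1)=\ga(\tau\be_2)=\int_0^\infty s\,\phi_b(s)\phi_b(s+\tau)\,\dd s,\quad\tau\geq0.
\end{equation}
Thus $P_2[u,v]=0$ if and only if the function
\[
\tau\mapsto\int_0^\infty s\,\big(\phi_u(s)\phi_v(s+\tau)+\phi_v(s)\phi_u(s+\tau)\big)\,\dd s,\quad\tau\in\bbr,
\]
vanishes for $\tau\geq0$. Its two-sided Laplace transform is $r_v(r_u^*)'+r_u(r_v^*)'=-E^*$. So the condition reads $(E^*)_+=0$, which means that $E$ is stable. Taking stable parts in $\sigma'=E-E^*$ then gives $(\sigma_+)'=E$.

If also $\sigma_+=0$, then $\sigma=\sigma_++(\sigma_+)^*=0$ and $E=0$. Suppose that $u,v\neq0$. The equations $\sigma=E=0$ form a linear system with the nonzero solution $(r_v^*,r_u^*)$. Its determinant, the Wronskian of $r_u$ and $r_v$, must vanish. Hence $v=\xi u$ with a constant $\xi\neq0$, and $\sigma=2\xi r_ur_u^*\neq0$, a contradiction.
\end{proof}

\begin{Theorem}\label{threshold}
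Let $d=2$.
\begin{enumerate}
\item If $p\geq2q+1$, then $\Ta$ identifies every nondegenerate $\theta\in\cals_\Del$ within $\cals_\Del$.
\item If $p\leq2q$, there are nondegenerate $\theta,\tilde\theta\in\cals_\Del$ with $\tilde\theta\notin\{\theta,\theta^-\}$ whose variograms agree at every point of both axes. They can be chosen with simple eigenvalues and $\deg b=\deg\tilde b=q$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) By Lemma~\ref{axislemma} it suffices to show that every real stable pair is separating. Let $P_2[u,v]=0$. In the notation of Lemma~\ref{planar} we have $\sigma_+=h/a_1$ with $\deg h<p$, and
\[
(h/a_1)'=E=O(|z|^{-2(p-q)-1}),\quad z\to\infty.
\]
If $h\neq0$, the left-hand side has exact order $|z|^{\deg h-p-1}$. This would give $\deg h\leq2q-p<0$. So $\sigma_+=0$, and Lemma~\ref{planar} yields $u=0$ or $v=0$.

(2) Put $m=p-q\in\{1,\dots,q\}$. For $\kappa\geq1$ let $u=(1+z)^q$ and $v=(\kappa-z)^m$, and define a real polynomial $\alpha$ by
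\[
\alpha'=u'v^*+v'u^*,\qquad\alpha(0)=u(0)v(0).
\]
Then $\alpha+\alpha^*=uv^*+u^*v$, since both sides have the same derivative and the same value at $0$. Consequently,
\begin{equation}\label{Estable}
\Big(\frac u\alpha\Big)'\frac{v^*}{\alpha^*}+\Big(\frac v\alpha\Big)'\frac{u^*}{\alpha^*}
=\frac{\alpha'}{\alpha\alpha^*}-\frac{\alpha'(\alpha+\alpha^*)}{\alpha^2\alpha^*}=-\frac{\alpha'}{\alpha^2}.
\end{equation}
We choose $\kappa$ so that $\alpha$ is stable of degree $p$ with simple roots.

If $m<q$, take $\kappa=1$. Then $p\alpha=q(1+z)^p+m(1-z)^p$. Its $p$ roots are simple and satisfy $|1+\la|/|1-\la|=(m/q)^{1/p}<1$, so $\alpha$ is stable.

If $m=q$, take $\kappa=1+\epsilon$. Then $\alpha$ is monic of degree $p$, and $\alpha=\alpha_0+\epsilon\alpha_1+O(\epsilon^2)$ with
\[
2\alpha_0=(1+z)^p+(1-z)^p,\qquad\alpha_1'=q^2(1+z)^{p-2}-q(q-1)(1-z)^{p-2}.
\]
The roots $\la_0$ of $\alpha_0$ are simple, nonzero and purely imaginary, and the odd part of $\alpha_1$ is $\alpha_0'/(2p-2)$. At $\la_0$ the even part of $\alpha_1$ is real and $\alpha_0'$ is purely imaginary. The perturbed root $\la_0-\epsilon\alpha_1(\la_0)/\alpha_0'(\la_0)+O(\epsilon^2)$ therefore has real part $-\epsilon/(2p-2)+O(\epsilon^2)$. For small $\epsilon>0$, all roots of $\alpha$ are simple, nonreal and in the left half-plane.

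Let $a_1=a_2=a$ be the monic multiple of $\alpha$. By \eqref{Estable}, Lemma~\ref{planar} and \eqref{equalcase}, we have $P_1[u,v]=P_2[u,v]=0$. Hence $b=u+xv$ and $\tilde b=u-xv$ give the same variogram on both axes for every $x\in\bbr$, and $\tilde b\neq\pm b$ if $x\neq0$.

It remains to check nondegeneracy. For a root $\la$ of $a$, the coefficient of $\ee^{\la\tau}$ in \eqref{equalcase} is $-b(\la)r_b'(-\la)/a'(\la)$, where $r_b=b/a$. Both $b(\la)$ and $r_b'(-\la)$ are affine in $x$. The first is not identically zero, as $u$ and $v$ have no common root. If the second were identically zero, then $-\la$ would be a root of
\[
u'v-uv'=(1+z)^{q-1}(\kappa-z)^{m-1}\big(m(1+z)+q(\kappa-z)\big).
\]
For $m=q$ this is impossible, because $\la$ is not real. For $m<q$ it would force $|1+\la|/|1-\la|\in\{\infty,0,m/q\}$, whereas this ratio equals $(m/q)^{1/p}$. Thus, for all but finitely many $x$, both parameters are nondegenerate and $\deg b=\deg\tilde b=q$. Finally, we replace $a(z),u(z),v(z)$ by $\delta^pa(z/\delta),u(z/\delta),v(z/\delta)$. This preserves all these properties, and for small $\delta>0$ it moves the roots into the Nyquist strip.
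\end{proof}

For all orders and dimensions, the separating property fails only on an algebraic set. This extends the condition $a_1(0)\neq a_2(0)$ found for the order $(2,1)$ in Proposition~4.7 of \cite{KP}.

\begin{Proposition}\label{separating}
For all $d\geq2$ and $0\leq q<p$, the separating tuples $(a_1,\dots,a_d)$ form a nonempty Zariski open subset of $\bbc^{dp}$.
\end{Proposition}
\begin{proof}
The equations $P_i[u,v]=0$ are homogeneous in $u$ and in $v$, and projections along projective spaces are Zariski closed maps (see Lecture~3 of \cite{Harris}). So the separating tuples form a Zariski open subset of the Zariski open set on which the $P_i$ are defined. We have to find one such tuple.

Call a bilinear map nonsingular if it does not vanish at any pair of nonzero vectors. By compactness of the unit spheres, nonsingularity is preserved under small perturbations. Take $a_d(z)=(z+M)(z+1)^{p-1}$. By \eqref{companion}, Plancherel's theorem and the substitution $\omega=Mx$, the entry of $2M\call_d(\bc\bc^\top)$ with indices $k,l\in\{0,\dots,p-1\}$ equals
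\[
\frac1\pi\int_\bbr\frac{(\bi Mx)^k(-\bi Mx)^l}{(1+M^2x^2)^{p-1}}\,\frac{\dd x}{1+x^2}.
\]
Dominated convergence gives $2M\call_d(\bc\bc^\top)\to\bc\bc^\top$ as $M\to\infty$. By \eqref{axiscov}, for each $i<d$ the map $2MP_i$ converges to the corresponding map in dimension $d-1$.

Let $d=2$ and fix any real stable $a_1$. In dimension one, the left-hand side of \eqref{Pi} is $(rr^*)_+$, so $2MP_1[u,v]\to a_1\sigma_+/2$. Let $P_2^\circ$ denote $P_2$ computed with $a_2=a_1$. By Lemma~\ref{planar}, $P_2^\circ$ and $P_2$ have the same zeros, and the bilinear map $(a_1\sigma_+/2,P_2^\circ)$ is nonsingular. Hence $(2MP_1,P_2^\circ)$ is nonsingular for large $M$, and $(a_1,a_2)$ is separating.

For $d\geq3$, start from a real stable separating tuple $(a_1,\dots,a_{d-1})$ in dimension $d-1$. Then $(2MP_1,\dots,2MP_{d-1})$ is nonsingular for large $M$, which completes the induction.
\end{proof}

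\section{Aliasing and the number of lags}\label{alias}

We now admit competing parameters from all of $\cals$. The lattice determines the eigenvalues only modulo $2\pi\bi/\Del$, but the coefficients in \eqref{Dij} almost always settle the remaining ambiguity.

\begin{Theorem}\label{generic}
For all $d\geq2$ and $0\leq q<p$, the set $\Ta$ identifies Lebesgue almost every $\theta\in\cals$ within $\cals$.
\end{Theorem}
\begin{proof}
\emph{Step 1: root coordinates.} For $\la=(\la_{ij})\in\bbc^{dp}$ put $a_i(z)=\prod_j(z-\la_{ij})$, and let $D(\la,b)=(D_{ij})$ be given by \eqref{Dij}. This map has real coefficients, and it is rational in $\la$ and quadratic in $b$. Permuting the entries of a row of $\la$ permutes the same row of $D$ in the same way. We claim that
\begin{equation}\label{distinct}
D_{ij}\not\equiv0\quad\text{and}\quad D_{ij}\not\equiv D_{ij'}\quad\text{for }j\neq j'.
\end{equation}
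To see this, take $b=1$ and $a_1=\dots=a_d=a$ with simple negative roots. Then $\phi(s)=\sum_j\ee^{\la_{ij}s}/a'(\la_{ij})$ is a convolution of exponential functions, so it is positive for $s>0$. Moreover,
\[
D_{ij}=\frac1{a'(\la_{ij})}\int_0^\infty\frac{s^{d-1}}{(d-1)!}\,\phi(s)\ee^{\la_{ij}s}\,\dd s.
\]
Thus the coefficients are nonzero and neighboring roots carry opposite signs. Relabeling the roots gives \eqref{distinct}.

Let $U$ be the set of all $\la$ that have distinct entries in each row and define a separating tuple. By Proposition~\ref{separating}, $U$ is Zariski open and nonempty. For $\la\in U$, the vector $D(\la,b)$ determines all $P_i[b,b]$, and hence $b\in\bbc^{q+1}$ up to sign. In particular $D(\la,b)\neq0$ for $b\neq0$. By homogeneity, $D(\la,\cdot)$ is a proper map, so its range $V_\la=D(\la,\bbc^{q+1})$ is closed.

Given involutions $\iota_1,\dots,\iota_d$ of $\{1,\dots,p\}$, let
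\[
\mathcal H=\{\la\in\bbc^{dp}\colon\la_{i\iota_i(j)}=\overline{\la_{ij}}\text{ for all }i,j\}.
\]
Since $\mathcal H\oplus\bi\mathcal H=\bbc^{dp}$, a nonzero polynomial in $(\la,b)$ vanishes only on a null subset of $\mathcal H\times\bbr^{q+1}$. There are finitely many spaces $\mathcal H$. The polynomial maps $\mathcal H\times\bbr^{q+1}\to\bbr^n$ from roots to coefficients together cover $\cals$, and they send null sets to null sets. We may therefore fix $\mathcal H$ and work in its open subset $\mathcal H_-$ where all real parts are negative. Put $\mathcal K=\mathcal H\cap(2\pi\bi/\Del)\bbz^{dp}$. Each $k\in\mathcal K$ satisfies $k_{i\iota_i(j)}=-k_{ij}$.

\emph{Step 2: no shift is generically admissible.} We show that for $k\in\mathcal K\setminus\{0\}$ the set
\[
C_k=\{(\la,b)\in\bbc^{dp}\times\bbc^{q+1}\colon\la\in U,\ \la+k\in U,\ D(\la,b)\in V_{\la+k}\}
\]
lies in a proper algebraic subset. By Chevalley's theorem, $C_k$ is constructible (see Lecture~3 of \cite{Harris}). If the claim were false, $C_k$ would thus contain $\{R\neq0\}$ for some nonzero polynomial $R(\la,b)$. Let $R_1(\la)$ be a nonzero coefficient of $R$ as a polynomial in $b$. If $R_1(\la)\neq0$, then $(\la,b)\in C_k$ for a dense set of $b$. Since $V_{\la+k}$ is closed, it follows that $\la,\la+k\in U$ and $V_\la\subseteq V_{\la+k}$.

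For almost every $\la\in\mathcal H_-$ we have $R_1(\la+mk)\neq0$ for all $m\in\bbn_0$. Fix such a $\la$ and a real $b\neq0$. By iteration there are $b_m\in\bbc^{q+1}$ with
\[
D(\la+mk,b_m)=D(\la,b),\quad m\in\bbn_0.
\]
For $\mu\in\mathcal H\cap U$ and any $u\in\bbc^{q+1}$ we have $D_{ij}(\mu,\bar u)=\overline{D_{i\iota_i(j)}(\mu,u)}$. As $b$ is real, this gives $D(\la+mk,\bar b_m)=D(\la+mk,b_m)$, so $\bar b_m=\pm b_m$. The sum $\sum_jD_{ij}$ is the variance of the field, which is positive for a nonzero real moving average vector. It is therefore negative for a purely imaginary one, and $b_m$ must be real. Hence
\[
\tau\mapsto\sum_jD_{ij}(\la,b)\,\ee^{(\la_{ij}+mk_{ij})|\tau|}
\]
is an autocovariance function for every $m$, and its right derivative at $0$ is nonpositive. Letting $m\to\infty$, we obtain
\[
\ell_i(\la,b):=\sum_jk_{ij}D_{ij}(\la,b)\leq0.
\]
The measure-preserving map $\la\mapsto\bar\la$ of $\mathcal H_-$ permutes row $i$ by $\iota_i$, so it changes the sign of $\ell_i$. Thus $\ell_i$ vanishes almost everywhere on $\mathcal H_-\times\bbr^{q+1}$, and hence identically as a rational function.

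Choose $i,j$ with $k_{ij}\neq0$. Then $j'=\iota_i(j)\neq j$. Exchanging the variables $\la_{ij}$ and $\la_{ij'}$ in the identity $\ell_i\equiv0$ and subtracting gives $2k_{ij}(D_{ij}-D_{ij'})\equiv0$. This contradicts \eqref{distinct}.

\emph{Step 3: conclusion.} As $\mathcal K$ is countable, almost every $(\la,b)\in\mathcal H_-\times\bbr^{q+1}$ has the following properties:
\begin{itemize}
\item all $D_{ij}$ are nonzero, and the numbers $\ee^{\la_{ij}\Del}$ are distinct within each row;
\item $\la+k\in U$ for all $k\in\mathcal K$, and $(\la,b)\notin C_k$ for all $k\in\mathcal K\setminus\{0\}$.
\end{itemize}
For the corresponding $\theta$, Lemma~\ref{axislemma} gives (I2). Let $\tilde\theta\in\cals$ have the same variogram on $\Ta$. We use a recurrence argument, as in Theorem~4.4 of \cite{KP}. Let $\chi_i$ and $\tilde\chi_i$ be the characteristic polynomials of $\ee^{A_i\Del}$ and $\ee^{\tilde A_i\Del}$. By \eqref{axiscov}, the difference of the two variograms at $m\Del\be_i$, $m\in\bbn_0$, satisfies the recurrence with characteristic polynomial $(x-1)\chi_i(x)\tilde\chi_i(x)$. Its first $2p+1$ terms vanish, so all of them do. Therefore
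\[
\ga_{\tilde\theta}(m\Del\be_i)=\sum_jD_{ij}\,(\ee^{\la_{ij}\Del})^m,\quad m\in\bbn_0.
\]
The minimal recurrence polynomial of the right-hand side is $\chi_i$, so $\tilde\chi_i=\chi_i$. Hence the roots of the $\tilde a_i$ are simple and can be labeled as $\tilde\la=\la+k$ with $k\in(2\pi\bi/\Del)\bbz^{dp}$, and $D(\la+k,\tilde b)=D(\la,b)$. The conjugate of $\tilde\la_{ij}$ is a root of $\tilde a_i$ that is congruent to $\la_{i\iota_i(j)}$ modulo $2\pi\bi/\Del$. So it equals $\tilde\la_{i\iota_i(j)}$, which shows that $k\in\mathcal K$. By the choice of $(\la,b)$ we get $k=0$, and then $\tilde b=\pm b$.
\end{proof}

Theorem~\ref{generic} holds for every spacing, in particular for all multiples of $\Del$. This is what allows us to bring the number of lags within one of the minimum.

\begin{Theorem}\label{fewlags}
For every compact $\Theta\subset\cals$ there is a set $T_\Theta\subset\Del\bbz^d$ of at most $n+1$ lags that identifies almost every $\theta\in\Theta$ within $\Theta$. For any set of fewer than $n$ lags, (I1) fails at almost every interior point of $\Theta$.
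\end{Theorem}
\begin{proof}
The variogram is analytic on the connected set $\cals\cup\{b=0\}$, so any minor of the Jacobian vanishes either identically or only on a null set. Thus the Jacobian has its maximal rank on an open set of full measure. With fewer than $n$ lags, the constant rank theorem shows that every point of this set lies on a fiber of positive dimension. This proves the second claim.

By Theorem~\ref{generic} there is a set $T_0\subset\Ta$ of $n$ lags whose Jacobian determinant vanishes only on a null set. Let $\mathcal Z$ be the union of this null set and the exceptional sets of Theorem~\ref{generic} for the spacings $M\Del$, $M\in\bbn$. Consider the real analytic set
\[
X=\{(\theta,\tilde\theta)\in\cals^2\colon\psi_\theta=\psi_{\tilde\theta}\text{ on }T_0\}.
\]
It is a locally finite union of connected analytic submanifolds (see Section~2 of \cite{BiMi}), and finitely many of these cover $X\cap\Theta^2$. Among them, let $X_1,\dots,X_L$ be those that contain a point $(\theta_l,\tilde\theta_l)$ with $\theta_l\notin\mathcal Z$ and $\tilde\theta_l\notin\{\theta_l,\theta_l^-\}$. Near such a point, $X$ is a graph over $\tilde\theta$ by the implicit function theorem. Hence $\dim X_l\leq n$.

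We look for one lag that separates all $L$ pairs. By Proposition~\ref{covariance}(2), each function
\[
\delta_l(k)=\psi_{\theta_l}(\Del k)-\psi_{\tilde\theta_l}(\Del k),\quad k\in\bbn_0^d,
\]
is a linear combination of terms $\prod_ik_i^{\beta_i}x_i^{k_i}$ with $\beta\in\bbn_0^d$ and $x\in(\bbc\setminus\{0\})^d$. Let $\Gamma$ be the multiplicative group generated by the finitely many $x$ that occur, and let $M$ be the order of its torsion subgroup. The group $\Gamma^M$ of $M$th powers is free abelian of finite rank. Terms with different $(\beta,x)$ are linearly independent on $\bbn_0^d$. So the terms with $x\in\Gamma^M$ span a ring isomorphic to a Laurent polynomial ring over $\bbc[k_1,\dots,k_d]$, which has no zero divisors. The functions $k\mapsto\delta_l(Mk)$ belong to this ring. None of them is zero, by Theorem~\ref{generic} for the spacing $M\Del$. Their product is therefore nonzero at some $k$. We put $t=M\Del k$ and $T_\Theta=T_0\cup\{t\}$.

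The analytic function $\psi_\theta(t)-\psi_{\tilde\theta}(t)$ does not vanish identically on the connected manifold $X_l$. Its zero set is thus null in $X_l$. Since $\dim X_l\leq n$, the projection of this zero set to the first factor is a null set $\mathcal Z_l\subset\bbr^n$. By construction, $T_\Theta$ identifies every $\theta\in\Theta\setminus(\mathcal Z\cup\mathcal Z_1\cup\dots\cup\mathcal Z_L)$ within $\Theta$.
\end{proof}

\begin{Remark}
Some finer questions about the choice of lags remain open. The last lag in Theorem~\ref{fewlags} is not explicit, and we have not decided for which orders $n$ lags suffice. We do not claim that $\Tb$ is a smallest set that works for all coprime parameters in $\cals_\Del$. For $d\geq3$ the axes suffice for almost every parameter, but we do not know the analog of the threshold in Theorem~\ref{threshold}.
\end{Remark}

\end{document}
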